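\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\dbar}{\bar{\partial}}

\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short construction on Dolbeault cohomology]
{A Short Construction of the Frobenius Manifold
on Dolbeault Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of the theorem of Cao and Zhou
that the Dolbeault cohomology of a closed K\"{a}hler manifold is a
Frobenius manifold. The potential and the WDVV equations are both read
off from one integration by parts formula.
\end{abstract}
\maketitle

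In genus zero, mirror symmetry can be phrased as an isomorphism between
Frobenius manifolds in the sense of Dubrovin \cite{Dub}.
Barannikov-Kontsevich \cite{Bar-Kon} built the Frobenius manifold of the
$B$-side from the polyvector fields on a Calabi-Yau manifold, and
Manin \cite{Man} worked out their construction for differential
Gerstenhaber-Batalin-Vilkovisky (dGBV) algebras.
Cao-Zhou \cite{Cao-Zho1} found that the forms on any closed K\"{a}hler
manifold, with the operators $\dbar$ and $\partial^*$, satisfy Manin's
hypotheses. They concluded that Dolbeault cohomology is a formal
Frobenius manifold.

The hypotheses can be checked quickly with the K\"{a}hler identities and
an observation of Koszul \cite{Kos}; see Cao-Zhou \cite{Cao-Zho2}.
Most of the work therefore lies in the general construction.
There one finds a universal solution $\Gamma$ of the Maurer-Cartan
equation, deforms the differential by $\Gamma$, shows that the deformed
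cohomology is a free module, and transports its product to the tangent
sheaf. A separate argument then produces the potential.
Several other proofs are now known.
Losev-Shadrin \cite{Los-Sha} expand the potential over trivalent trees
and verify the WDVV equations by a calculus of graphs.
Barannikov \cite{Bar} uses semi-infinite variations of Hodge structure
(see also Givental \cite{Giv} and Li \cite{Li}).
Shadrin \cite{Sha} uses Givental's group action.
Khoroshkin-Markarian-Shadrin \cite{Kho-Mar-Sha} obtain the product from
a map of operads, which Cirici-Horel \cite{Cir-Hor} apply to
K\"{a}hler manifolds.

In this paper we prove the theorem of Cao-Zhou without any of these
results. We assume only the Hodge theorem, Serre duality and the
K\"{a}hler identities. The idea is to integrate a second derivative of
$e^{t\Gamma}$ against a second derivative of $e^{-t\Gamma}$.
The exponentials cancel and leave a polynomial in $t$, whose
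{\em highest} coefficient is visibly symmetric in the four directions of
differentiation. Replacing both factors by their harmonic parts does not
change the integral, and gives a series whose {\em lowest} coefficient
is one side of the WDVV equation. These two coefficients belong to the
same power of $t$, so the equation holds.

The ingredients have earlier sources.
The recursion for $\Gamma$ goes back to Tian \cite{Tia} and
Todorov \cite{Tod}; it is used in \cite{Cao-Zho2} and, as a sum over
trees, in \cite{Los-Sha}. The exponential of $\Gamma$ appears in
\cite{Bar-Kon}, $\S 7$. The closest work is that of Barannikov and
Givental, as presented in \cite{Li}, $\S\S 2$--$3$. The pairing of $t$
with $-t$, the comparison of powers of $t$ for the metric, and the
description of the gradient of the potential as a coefficient of
$e^{t\Gamma}$ are all found there. In that approach associativity comes
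from a Gauss-Manin connection on a free module with a polarization.
What we add is the direct pairing of two second derivatives, which makes
those structures unnecessary.

\section{Frobenius (super)manifolds from a pair of exponentials}

Let $\cA$ be a supercommutative $\bC$-algebra with identity.
Let $\delta$ and $\Delta$ be odd operators on $\cA$ with
$\delta^2 = \Delta^2 = \delta\Delta + \Delta\delta = 0$, and put
$$[a \bullet b] = (-1)^{|a|}\bigl(\Delta(ab) - (\Delta a)b
  - (-1)^{|a|} a \Delta b\bigr).$$
These data form a {\em dGBV algebra} if $\delta$ and all the operators
$[a \bullet \cdot]$ are derivations. An {\em integral} is an even linear
functional satisfying
\begin{equation} \label{eqn:int}
\int (\delta a) b = -(-1)^{|a|} \int a\, \delta b, \qquad
\int (\Delta a) b = (-1)^{|a|} \int a\, \Delta b.
\end{equation}
In this section $\cA$ is a dGBV algebra with an integral.
We also suppose given an even projection $\pi$ onto a finite dimensional
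subspace $H \ni 1$ on which $(a, b) = \int ab$ is nondegenerate,
and an odd operator $h$, such that
\begin{equation} \label{eqn:Hodge}
\delta h + h \delta = 1 - \pi, \qquad \Delta h + h \Delta = 0, \qquad
\delta\pi = \pi\delta = \Delta\pi = \pi\Delta = 0.
\end{equation}
Thus $H \cong H(\cA, \delta)$. In $\S 2$, Hodge theory will supply
$\pi$ and $h$.

Choose a homogeneous basis $e_0 = 1, e_1, \dots$ of $H$, with dual
coordinates $x^a$ of the same parities. Put $K = \bC[[x^0, x^1, \dots]]$
and $x = \sum x^a e_a$. All operations extend by the sign rule to power
series with coefficients in $\cA$.
To avoid signs, we let $u, v, w, s$ denote {\em even} elements
$u = \sum u^a e_a$ whose coefficients are constants from an auxiliary
Grassmann algebra. A multilinear identity for all such elements is
equivalent to the corresponding signed identity for the $e_a$.
We write $f_u = \sum u^a \partial f/\partial x^a$. The maps
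$f \mapsto f_u$ are even derivations. They commute with each other and
with $\delta, \Delta, h, \pi, \int$, and $x_u = u$.

A {\em formal Frobenius manifold} structure on the formal spectrum of
$K$, with flat metric $(\cdot, \cdot)$, is given by an even series
$\Phi \in K$ such that the $K$-bilinear product on $K \otimes H$
defined by
$$(u \circ v, w) = \Phi_{uvw}$$
is associative (the WDVV equations) and has identity $e_0$.
See \cite{Bar-Kon}, $\S 1$.

Let $\Gamma$ be an even $\cA$-valued series without constant term, such
that $\Delta\Gamma = 0$. Put $Q = \frac{1}{2}[\Gamma \bullet \Gamma]$.
Since $[\Gamma \bullet a] = \Delta(\Gamma a) - \Gamma \Delta a$ is a
derivation in $a$, we have
$\Delta(\Gamma^{k+1}) = \Gamma\Delta(\Gamma^k) + 2k\Gamma^{k-1}Q$.
Hence, by induction,
\begin{equation} \label{eqn:powers}
\Delta(\Gamma^k) = k(k-1)\Gamma^{k-2}Q.
\end{equation}
One calls $\Gamma$ a {\em normalized universal solution} if moreover it
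satisfies the Maurer-Cartan equation $\delta\Gamma + Q = 0$, its linear
term is $\delta$-cohomologous to $x$, its higher terms lie in
$\Img \Delta$, and $\Gamma_{e_0} = 1$. In that case $\pi\Gamma = x$.

\begin{lemma} \label{lem:MC}
Let $P = \Delta h$. The series without constant term defined
recursively by
\begin{equation} \label{eqn:Gamma}
\Gamma = x + \tfrac{1}{2}P(\Gamma^2)
\end{equation}
is a normalized universal solution.
\end{lemma}

\begin{proof}
Clearly $\Gamma$ is even, $\Gamma - x \in \Img\Delta$ and
$\Delta\Gamma = 0$. By (\ref{eqn:Hodge}), we have
$\delta P + \Delta = P\delta$, and $P = -h\Delta$ vanishes on
$\Ker\Delta$. By (\ref{eqn:powers}), $Q = \frac{1}{2}\Delta(\Gamma^2)$
and $\Gamma Q = \frac{1}{6}\Delta(\Gamma^3)$, so $P(\Gamma Q) = 0$.
Therefore $R = \delta\Gamma + Q$ satisfies
$$R = \tfrac{1}{2}(\delta P + \Delta)(\Gamma^2)
    = P(\Gamma\,\delta\Gamma) = P(\Gamma R).$$
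Multiplication by $\Gamma$ raises the order in $x$, so $R = 0$.
Differentiating (\ref{eqn:Gamma}) and using $P\Gamma = 0$, we see that
$R' = \Gamma_{e_0} - 1$ also satisfies $R' = P(\Gamma R')$.
So $R' = 0$.
\end{proof}

Now let $t$ be an even formal variable, and put
$D_\pm = \Delta \pm t\delta$.

\begin{lemma} \label{lem:pairing}
If $\alpha$ and $\beta$ are $\cA$-valued series in $x$ and $t$ with
$D_+\alpha = D_-\beta = 0$, then
$$\int \alpha\beta = (\pi\alpha, \pi\beta).$$
\end{lemma}

\begin{proof}
By (\ref{eqn:int}), $\Img D_\pm$ is orthogonal to $\Ker D_\mp$.
By (\ref{eqn:Hodge}), $D_\pm h + hD_\pm = \pm t(1 - \pi)$.
So $t(\alpha - \pi\alpha) = D_+h\alpha$ is orthogonal to $\beta$,
and $t(\beta - \pi\beta) = -D_-h\beta$ is orthogonal to $\pi\alpha$.
Cancelling $t$, we get
$\int\alpha\beta = \int(\pi\alpha)\beta = \int(\pi\alpha)(\pi\beta)$.
\end{proof}

\begin{theorem} \label{thm:construction}
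Let $\Gamma$ be any normalized universal solution, and put
$y = \frac{1}{2}\pi(\Gamma^2)$. There is an even $\Phi \in K$ with
$\Phi_w = (y, w)$ for all $w$. It defines a formal Frobenius manifold,
whose metric and product satisfy
\begin{equation} \label{eqn:tensors}
(u, w) = \int \Gamma_u\Gamma_w, \qquad
(u \circ v, w) = \int \Gamma_u\Gamma_v\Gamma_w.
\end{equation}
\end{theorem}

\begin{proof}
From (\ref{eqn:powers}) and $\pi\Gamma = x$ we get
$$D_+e^{t\Gamma} = t^2(Q + \delta\Gamma)e^{t\Gamma} = 0, \qquad
\pi e^{t\Gamma} = 1 + tx + t^2y + O(t^3).$$
Differentiate once or twice and divide by $t$. This gives two elements
of $\Ker D_+$, together with their projections:
\begin{align*}
\pi\bigl(\Gamma_u e^{t\Gamma}\bigr) &= u + ty_u + O(t^2), \\
\pi\bigl((\Gamma_{uv} + t\Gamma_u\Gamma_v)e^{t\Gamma}\bigr)
  &= ty_{uv} + O(t^2).
\end{align*}
Replacing $t$ by $-t$ gives elements of $\Ker D_-$.
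Now apply Lemma \ref{lem:pairing}. The exponentials cancel, and we obtain
\begin{align}
\int \Gamma_u\Gamma_w
  &= (u, w) + t\bigl((y_u, w) - (u, y_w)\bigr) + O(t^2),
  \label{eqn:two} \\
\int (\Gamma_{uv} + t\Gamma_u\Gamma_v)\Gamma_w
  &= t\,(y_{uv}, w) + O(t^2), \label{eqn:three} \\
\int (\Gamma_{uv} + t\Gamma_u\Gamma_v)(\Gamma_{ws} - t\Gamma_w\Gamma_s)
  &= -t^2(y_{uv}, y_{ws}) + O(t^3). \label{eqn:four}
\end{align}

The coefficient of $t$ in (\ref{eqn:two}) says that the one-form
$w \mapsto (y, w)$ is closed. So $\Phi$ exists by the formal
Poincar\'{e} lemma, and $u \circ v = y_{uv}$.
The constant term of (\ref{eqn:two}) and the coefficient of $t$ in
(\ref{eqn:three}) are the formulas (\ref{eqn:tensors}).
Since $\Gamma_{e_0} = 1$, they show that $e_0$ is the identity.
Finally, the symmetry of $\Phi_{uvw}$ and the coefficient of $t^2$ in
(\ref{eqn:four}) give
$$((u \circ v) \circ w, s) = (u \circ v, w \circ s)
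  = \int \Gamma_u\Gamma_v\Gamma_w\Gamma_s.$$
The last expression is symmetric in $u, v, w$. Hence
$(u \circ v) \circ w = (v \circ w) \circ u = u \circ (v \circ w)$.
\end{proof}

\section{The Frobenius manifold of a closed K\"{a}hler manifold}

Let $X$ be a closed K\"{a}hler manifold of complex dimension $n$.
We take $\cA = \Omega^{*,*}(X)$ with the wedge product,
$\delta = \dbar$, $\Delta = \partial^*$ and $\int = \int_X$.
We use the following classical facts
(Griffiths-Harris \cite{Gri-Har}, Chapter 0, $\S\S 6$--$7$).
\begin{itemize}
\item The kernel $H$ of $\square = \dbar\dbar^* + \dbar^*\dbar$ is
finite dimensional and is isomorphic to $H^{*,*}_{\dbar}(X)$, and
$\cA = H \oplus \Img\square$. We write $\pi$ for the projection onto
$H$. The Green operator $G$ vanishes on $H$ and inverts $\square$ on
$\Img\square$.
\item The pairing $\int_X a \wedge b$ is nondegenerate on $H$.
\item If $\Lambda$ is the contraction with the K\"{a}hler form, then
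$$\partial^* = \sqrt{-1}\,[\Lambda, \dbar], \qquad
\dbar\partial^* + \partial^*\dbar = 0, \qquad
\square = \partial\partial^* + \partial^*\partial.$$
\end{itemize}

The two expressions for $\square$ show that $\delta$ and $\Delta$ vanish
on $H$ and commute with $\square$, hence with $\pi$ and $G$.
Also $\partial^*\dbar^* + \dbar^*\partial^* = 0$, by taking adjoints in
$\partial\dbar + \dbar\partial = 0$.
So (\ref{eqn:Hodge}) holds with $h = \dbar^*G$.
For the remaining hypotheses we argue as in \cite{Kos} and
\cite{Cao-Zho2}.

\begin{lemma} \label{lem:dGBV}
$(\Omega^{*,*}(X), \wedge, \dbar, \partial^*)$ is a dGBV algebra,
and $\int_X$ is an integral on it.
\end{lemma}

\begin{proof}
We already know that $\delta$ is a derivation and that
$\delta^2 = \Delta^2 = \delta\Delta + \Delta\delta = 0$.
Locally $\Lambda$ is a sum of products $\iota\iota'$ of two contractions
with vector fields. Contractions are odd derivations, and
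$$[\iota\iota', \delta] = \iota(\iota'\delta + \delta\iota')
  - (\iota\delta + \delta\iota)\iota'.$$
So $\Delta$ is locally a sum of products $ST$ of two derivations.
Such a product contributes $\pm(Sa)(Tb) \pm (Ta)(Sb)$ to
$[a \bullet b]$, with signs independent of $b$. This is a derivation
in $b$.

The first identity in (\ref{eqn:int}) is Stokes' theorem.
Since $\iota(ab)$ has no component of top degree, $(\iota a)b$ and
$-(-1)^{|a|}a\,\iota b$ agree in top degree. Using this twice, we get
$\int(\Lambda a)b = \int a\,\Lambda b$. Together with the first identity
in (\ref{eqn:int}), this gives the second one for
$\Delta = \sqrt{-1}\,[\Lambda, \delta]$.
\end{proof}

Lemma \ref{lem:MC} and Theorem \ref{thm:construction} now apply, and
they give the theorem of Cao-Zhou \cite{Cao-Zho1}.

\begin{theorem} \label{thm:main}
Let $X$ be a closed K\"{a}hler manifold, and let $K$ be the algebra of
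formal power series on the super vector space $H^{*,*}_{\dbar}(X)$.
The dGBV algebra $(\Omega^{*,*}(X), \wedge, \dbar, \partial^*)$ has a
normalized universal solution, given by
$$\Gamma = x + \tfrac{1}{2}\partial^*\dbar^*G(\Gamma \wedge \Gamma).$$
Every normalized universal solution makes the formal spectrum of $K$ a
formal Frobenius manifold, with metric and product
{\rm (\ref{eqn:tensors})}.
\end{theorem}

\begin{remark}
The convergence asserted in \cite{Cao-Zho1} also follows from
(\ref{eqn:Gamma}). Fix an $L^2$ Sobolev norm of order greater than $n$,
scaled so that $\|a \wedge b\| \leq \|a\|\,\|b\|$.
The operator $P = \partial^*\dbar^*G$ is bounded in this norm, because
$G$ gains two derivatives. The norm
$\|\sum x^Ia_I\|_r = \sum r^{|I|}\|a_I\|$ on series is again
submultiplicative. Choose $r > 0$ with $2\|P\|\,\|x\|_r \leq 1$.
Then the map $\gamma \mapsto x + \frac{1}{2}P(\gamma^2)$ preserves the
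ball $\|\gamma\|_r \leq 2\|x\|_r$. Its iterates starting from $0$
stabilize to $\Gamma$ in each degree, so
$\|\Gamma\|_r \leq 2\|x\|_r$. Hence $y$ and $\Phi$ converge when the
even coordinates have modulus less than $r$, and they are polynomial in
the odd coordinates. This gives a Frobenius supermanifold over a
neighborhood of $0$ in $H^{\mathrm{even}}$.
\end{remark}

\begin{remark}
Take each $e_a$ of pure degree $d_a$, and give $x^a$ the degree
$2 - d_a$. Since $P$ has degree $-2$, the solution (\ref{eqn:Gamma}) has
total degree $2$. So $\Phi$, normalized by $\Phi(0) = 0$, has degree
$6 - 2n$. In other words, $E\Phi = (3 - n)\Phi$ for the Euler field
$E = \sum (1 - d_a/2)\,x^a\,\partial/\partial x^a$.
\end{remark}

\section{Comparison with the construction of
Barannikov-Kontsevich and Manin}

In \cite{Bar-Kon} and \cite{Man}, and hence in \cite{Cao-Zho1}, the
metric is $\int\Gamma_u\Gamma_w$ and the structure tensor is
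$\int\Gamma_u\Gamma_v\Gamma_w$ (see \cite{Bar-Kon}, $\S 6$ and
Appendix). By (\ref{eqn:tensors}), their Frobenius manifold is the one
constructed above, in the same flat coordinates.

Those papers introduce the product by a congruence modulo the image of
$\delta_\Gamma = \delta + [\Gamma \bullet \cdot]$, an operator which we
have not needed. So that the identification does not depend on their
results, we check the congruence by the usual order by order argument.
Extend $u \mapsto \Gamma_u$ linearly over $K$.

\begin{proposition}
In Theorem \ref{thm:construction}, $u \circ v$ is the unique vector
field $\xi$ such that
$\Gamma_u\Gamma_v - \Gamma_\xi \in \Img\delta_\Gamma$.
\end{proposition}

\begin{proof}
The successive commutators of $D_+$ with multiplication by $\Gamma$ are
$[\Gamma \bullet \cdot] + t(\delta\Gamma)$, $2Q$ and $0$.
So the Maurer-Cartan equation gives
$e^{-t\Gamma}D_+e^{t\Gamma} = \Delta + t\delta_\Gamma$ as operators.
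From $D_+^2 = 0$ and $D_+(\Gamma_we^{t\Gamma}) = 0$ we get
$\delta_\Gamma^2 = 0$ and $\delta_\Gamma\Gamma_w = 0$.

Let $N$ be the space of $\delta_\Gamma$-closed series $\sigma$ such that
$\int\sigma\Gamma_w = 0$ for all $w$. Since $\delta_\Gamma$ is a
derivation, (\ref{eqn:tensors}) shows that
$\Gamma_u\Gamma_v - \Gamma_\xi \in N$ if and only if $\xi = u \circ v$.
It remains to prove that $N = \Img\delta_\Gamma$.

By (\ref{eqn:int}),
$\int(\delta_\Gamma a)b = -(-1)^{|a|}\int a\,\delta_\Gamma b$, so
$\Img\delta_\Gamma \subset N$. Conversely, let $\tau$ be the term of
lowest order in some $\sigma \in N$. It is $\delta$-closed and
orthogonal to $H$. Then $\tau = \pi\tau + \delta h\tau$, and pairing
with $H$ shows that $\pi\tau = 0$.
So $\sigma - \delta_\Gamma h\tau$ is an element of $N$ of higher order.
Repeating this step and summing, we get
$\sigma \in \Img\delta_\Gamma$.
\end{proof}

\end{document}
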